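\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[subsection]
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{cor}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}
\newcommand{\BSR}{\operatorname{BSR}}

\title[Bernstein--Sato roots of determinantal ideals]
{The Bernstein--Sato roots of determinantal ideals in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To an ideal of a polynomial ring of characteristic $p>0$ one attaches a finite set of $p$-adic integers, its Bernstein--Sato roots, which replace the roots of the $b$-function. We determine this set for the ideals of minors of generic and of symmetric matrices, for the ideals of Pfaffians, and for all products of such ideals, with no restriction on $p$. For the $t$-minors of a generic $m\times n$ matrix, with $t<m\leq n$, the roots are the $p$-integral numbers among
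$$-\frac{(m-i+1)(n-i+1)+j}{t-i+1},\qquad 1\leq i\leq t,\quad 0\leq j\leq t-i.$$
The obstacle in small characteristic is that the classical primary decomposition of the powers of a determinantal ideal is false there. We prove that it becomes true again for all sufficiently large powers. From this we obtain a closed formula for the Frobenius roots of large level of all the powers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be an $n\times n$ matrix of indeterminates over $\mathbb C$. Cayley's identity
$$\det(\partial)\det(X)^{s+1}=(s+1)(s+2)\cdots(s+n)\det(X)^{s}$$
gives the Bernstein--Sato polynomial of the determinant. Budur, Musta\c t\u a and Saito [Bu-M-S] have attached such a polynomial to an arbitrary ideal. L\H orincz, Raicu, Walther and Weyman [L-R-W-W] computed it for the maximal minors of an $m\times n$ matrix ($m\leq n$), where its roots are $-(n-m+1),\dots,-n$, and for the sub-maximal Pfaffians.

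In characteristic $p>0$ there is a parallel theory. It was begun by Musta\c t\u a [Mu] and Bitoun [Bi] for principal ideals, and extended to all ideals by Quinlan-Gallego [Q-1] (see also [J-N-Q]). It attaches to an ideal $\ga$ a finite set $\BSR(\ga)$ of negative elements of $\Z_{(p)}$, the {\it Bernstein--Sato roots} of $\ga$. They are the $p$-adic limits of the $\nu$-invariants of Musta\c t\u a, Takagi and Watanabe [M-T-W]. For a monomial ideal and for large $p$, they are the roots of the complex Bernstein--Sato polynomial [Q-2].

Other Frobenius invariants of determinantal ideals are known. Miller, Singh and Varbaro [M-S-V] found the $F$-pure threshold. Henriques and Varbaro [H-V] found the test ideals, for generic, symmetric and alternating matrices. De Stefani, Monta\~no and N\'u\~nez-Betancourt [D-M-N] studied the Frobenius splitting of the blowup algebras.

\begin{rem}
These results do not give the Bernstein--Sato roots. For a non principal ideal, the comparison with $F$-jumping numbers in [Q-1] only yields the classes of the roots modulo $\Z$. Moreover test ideals are insensitive to integral closure, whereas the roots are defined through the ordinary powers $\ga^k$.

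For the ideal $I_t$ of $t$-minors of a generic matrix, one has
\begin{equation}\label{eq-DEP}
I_t^k=I_1^{(kt)}\cap I_2^{(k(t-1))}\cap\dots\cap I_t^{(k)}
\end{equation}
in characteristic zero (De Concini, Eisenbud and Procesi [D-E-P]), and if $p>\min(t,m-t,n-t)$ (Bruns and Vetter, [B-V], Section 10). In general the right hand side is only the integral closure of $I_t^k$ (Bruns [Br]), and the equality already fails for $m=n=4$ and $t=k=p=2$.
\end{rem}

To our knowledge the Bernstein--Sato roots of the ideals of non maximal minors have not been determined for any prime. We determine them here for all primes, for the three types of matrices, and for arbitrary products $I_{t_1}\cdots I_{t_l}$.

\subsection{}
The paper is organized as follows.

In Section 2 we fix a notation which covers the three types of matrices, and we recall the description of the symbolic powers.

In Section 3 we prove that \eqref{eq-DEP}, as well as its analogue for products, holds in every characteristic as soon as $k$ is large (Theorem \ref{th-powers}). The proof is a computation in block coordinates on one chart of the blowup. It gives no explicit bound for $k$, and it says nothing about the small powers.

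In Section 4 we compute the Frobenius roots of the powers. Here we follow, at a fixed level $p^e$, the method which Henriques and Varbaro apply to test ideals.

The main result is Theorem \ref{th-main} in Section 5, which gives the complete list of the Bernstein--Sato roots.

\section{Determinantal ideals}

\subsection{Three types of matrices}\hfill

Let $K$ be an algebraically closed field. Its characteristic is arbitrary in Sections 2 and 3. Let $X=(x_{ab})$ be a matrix of indeterminates of one of the types of Table 1, and let $R=K[X]$.

$$\begin{array}{c}
\text{Table 1}\\[4pt]
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}
\hline
\text{type}&X&r&c_i\\
\hline
{\rm (G)}&\text{generic } m\times n,\ m\leq n&m&(m-i+1)(n-i+1)\\
\hline
{\rm (S)}&\text{symmetric } n\times n&n&\binom{n-i+2}{2}\\
\hline
{\rm (A)}&\text{alternating } n\times n&\lfloor n/2\rfloor&\binom{n-2i+2}{2}\\
\hline
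\end{array}
\end{array}$$

\medskip
In type (A), the word {\it $u$-minor} will always mean the Pfaffian of a principal $2u\times 2u$ submatrix, and $\det$ will mean the Pfaffian. In all types a $u$-minor is then a form of degree $u$. The only $0$-minor is $1$. For $1\leq u\leq r$, we denote by $\Delta_u$ the upper left $u$-minor and by $I_u$ the ideal generated by the $u$-minors. It is classical that $I_u$ is prime, of height $c_u$. It is stable under the group $G$, where $G=GL_m\times GL_n$ acts by $gX\,{}^th$ in type (G), and $G=GL_n$ acts by $gX\,{}^tg$ in the two other types.

The {\it shape} of a product of minors of sizes $u_1,u_2,\dots$ is the decreasing sequence $\mu\in\N^r$ given by $\mu_i=\#\{a\mid u_a\geq i\}$. For any $\mu\in\Z^r$ we put
$$\gamma_i(\mu)=\mu_i+\mu_{i+1}+\dots+\mu_r.$$
For the above product we have $\gamma_i(\mu)=\sum_a(u_a-i+1)_+$, where $x_+=\max(x,0)$. In particular $\gamma_1(\mu)$ is its degree.

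\subsection{Symbolic powers}\hfill

We denote by $I_i^{(a)}$ the $a$-th symbolic power of $I_i$, with $I_i^{(a)}=R$ for $a\leq0$. The following result holds in every characteristic.

\begin{theorem}\label{th-symbolic}
For all integers $a_1,\dots,a_r$, the ideal $\bigcap_iI_i^{(a_i)}$ is spanned over $K$ by the products of minors whose shape $\mu$ satisfies $\gamma_i(\mu)\geq a_i$ for every $i$.
\end{theorem}

For a single symbolic power, see [B-V], Theorem 10.4, in type (G), [J-M-V], Proposition 4.3, in type (S), and [DN], Theorem 2.1, in type (A). The straightening laws of [D-P] do not decrease the $\gamma_i$. Hence each symbolic power is spanned by a subset of the basis of standard monomials, and this gives the statement for intersections.

Let $v_i$ be the order valuation of the regular local ring $R_{I_i}$, so that $I_i^{(a)}=\{f\in R\mid v_i(f)\geq a\}$. A product of minors with $\gamma_i\geq a\geq1$ has degree at least $a+i-1$. It follows from the Theorem that a $u$-minor has order exactly $(u-i+1)_+$. Therefore
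\begin{equation}\label{eq-order}
v_i(f)=\gamma_i(\mu)\qquad\text{if $f$ is a product of minors of shape $\mu$.}
\end{equation}

For the rest of the paper we fix integers $t_1,\dots,t_l\in\{1,\dots,r\}$, with $l\geq1$, and we put
$$I=I_{t_1}\cdots I_{t_l},\qquad \delta=\Delta_{t_1}\cdots\Delta_{t_l}.$$
Let $\lambda$ be the shape of $\delta$. We define
$$d_i=\gamma_i(\lambda)=\sum_{a=1}^l(t_a-i+1)_+,\qquad J_k=\bigcap_{i=1}^rI_i^{(kd_i)}.$$
The ideals $J_k$ are $G$-stable, and we have $I^k\subset J_k$ and $J_kJ_{k'}\subset J_{k+k'}$.

\begin{definition}\label{def-F}
The set $\F$ consists of the indices $i<r$ such that $\lambda_i>\lambda_r$, together with the index $r$ if $\lambda_r>0$.
\end{definition}

Note that $d_i>0$ for $i\in\F$. For $I=I_t$ we have $d_i=(t-i+1)_+$; then $\F=\{1,\dots,t\}$ if $t<r$, and $\F=\{r\}$ if $t=r$.

\begin{lemma}\label{lem-F}
One has $J_k=\bigcap_{i\in\F}I_i^{(kd_i)}$.
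\end{lemma}

\begin{proof}
Let $i\notin\F$. Then $\lambda_i=\lambda_r$ and $d_i=(r-i+1)d_r$. If $d_r=0$, the index $i$ imposes no condition. Otherwise $r\in\F$. Every shape satisfies $\gamma_i(\mu)\geq(r-i+1)\gamma_r(\mu)$, and so $I_r^{(kd_r)}\subset I_i^{(kd_i)}$ by Theorem \ref{th-symbolic}.
\end{proof}

No further index can be omitted, even after a bounded change of the exponents.

\begin{lemma}\label{lem-irredundant}
Let $C>0$. There exists $s_0$ with the following property. Let $s\geq s_0$ be real and let $(a_j)_{j\in\F}$ be integers such that $|a_j-sd_j|\leq C$. Then for every $i\in\F$,
$$\bigcap_{j\in\F}I_j^{(a_j)}\not\subset I_i^{(a_i+1)}.$$
\end{lemma}

\begin{proof}
For large $s$ we have $a_i\geq0$. Write $a_i=\mu_i+\dots+\mu_r$, with integers $\mu_i\geq\dots\geq\mu_r\geq0$ which differ by at most $1$. Choose $\mu_1=\dots=\mu_{i-1}$ larger than all the $a_j$. The polynomial $f=\prod_u\Delta_u^{\mu_u-\mu_{u+1}}$, where $\mu_{r+1}=0$, has shape $\mu$. By \eqref{eq-order} we have $v_i(f)=a_i$, and $v_j(f)\geq a_j$ for $j<i$.

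Let now $j\in\F$, $j>i$. Then $i<r$, so that $\lambda_i>\lambda_r$. As $\lambda$ is decreasing, a comparison of averages gives
$$\frac{d_i}{r-i+1}>\frac{d_j}{r-j+1}.$$
Hence for $s$ larger than a constant depending only on $\lambda$ and $C$,
$$v_j(f)\geq(r-j+1)\Big(\frac{sd_i-C}{r-i+1}-1\Big)\geq sd_j+C\geq a_j.\qedhere$$
\end{proof}

\section{The large powers of $I$}

In subsections 3.1 and 3.2 we suppose that $X$ is of type (G) or (A). Type (S) will be deduced from type (G).

\subsection{Integral dependence}\hfill

Let $I'\subset I$ be the ideal generated by the $G$-translates of $\delta$. The next lemma is a slight strengthening of the description of the integral closure of $I^k$ in [Br].

\begin{lemma}\label{lem-finite}
The ring $\bigoplus_{k\geq0}J_kT^k$ is a finitely generated module over the Rees algebra $R[I'T]$.
\end{lemma}

\begin{proof}
The normalization of the affine domain $R[I'T]$ is a finite module over it. So it suffices to show that $J_k$ is integral over $I'^k$. By the valuative criterion ([H-S], Theorem 6.8.3), we must show that $v(J_k)\geq k\,v(I')$ for every discrete valuation $v$ of the fraction field of $R$ whose ring $\mathcal O$ contains $R$.

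By the theory of elementary divisors there exists $g_0\in G(\mathcal O)$ such that $g_0X$ is diagonal (in type (A), block diagonal with $2\times2$ blocks, and a zero row and column if $n$ is odd). We may assume that the valuations of the diagonal terms are $0\leq e_1\leq\dots\leq e_r$. Every $u$-minor of $X$ is an $\mathcal O$-linear combination of $u$-minors of $g_0X$, hence has valuation at least $e_1+\dots+e_u$. Putting $e_0=0$, we see that a product of minors of shape $\mu$ has valuation at least
$$\sum_i\mu_ie_i=\sum_i\gamma_i(\mu)(e_i-e_{i-1}).$$
Theorem \ref{th-symbolic} now gives $v(J_k)\geq kw$, where $w=\sum_i\lambda_ie_i$.

On the other hand $v(\delta(g_0X))=w$. We can write $\delta(gX)=\sum_\alpha\varphi_\alpha(g)f_\alpha(X)$ with $\varphi_\alpha\in K[G]$ and $f_\alpha\in I'$. Since $\varphi_\alpha(g_0)\in\mathcal O$, we get $v(I')\leq w$.
\end{proof}

\subsection{Block coordinates on a chart of the blowup}\hfill

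We consider the ring
$$B=R[I/\delta]=\bigcup_{s\geq0}\delta^{-s}I^s\subset R[1/\delta].$$
Let $s_1<\dots<s_h$ be the distinct values among $t_1,\dots,t_l$, and put $s_0=0$, $s_{h+1}=r$ and $\rho_j=s_j-s_{j-1}$. For $1\leq j\leq h$ and for every $s_j$-minor $M$ of $X$, we have $M\delta/\Delta_{s_j}\in I$, and therefore
\begin{equation}\label{eq-ratio}
M/\Delta_{s_j}\in B.
\end{equation}

Cut the rows and the columns of $X$ after the positions $s_1,\dots,s_h$ in type (G), and after the positions $2s_1,\dots,2s_h$ in type (A). Over $R[1/\delta]$, block Gaussian elimination gives
$$X=LDU,\qquad D=\operatorname{diag}(A_1,\dots,A_{h+1}).$$
Here $L$ and $U$ are block lower and block upper triangular, with identity matrices as diagonal blocks. In type (A) we have $L={}^tU$ and the $A_j$ are alternating. The blocks $A_1,\dots,A_h$ are invertible. The last block may be rectangular or empty. The minors of $A_j$ have size at most $\rho_j$, and $\Delta_{s_j}(X)=\Delta_{s_j}(D)=\det A_1\cdots\det A_j$ for $j\leq h$.

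\begin{lemma}\label{lem-chart}
The ring $B$ contains the entries of $L$, $U$ and $D$. For $j<j'$ it also contains the product of any entry of $A_j^{-1}$ by any entry of $A_{j'}$.
\end{lemma}

\begin{proof}
Let $j\leq h$. Write the first $j$ block rows of $X$ and of $U$ as $(X',X'')$ and $(U',U'')$, with $X'$ and $U'$ square. Then $X'^{-1}X''=U'^{-1}U''$, and the last block row of this matrix is the last block row of $U''$.

In type (G), Cramer's rule shows that the entries of $X'^{-1}X''$ are of the form $\pm M/\Delta_{s_j}$, where $M$ is an $s_j$-minor. The same is true in type (A). Indeed, if one borders $X'$ by one more index, the kernel of the resulting alternating matrix of odd size is spanned by the vector of its signed maximal Pfaffians. By \eqref{eq-ratio} the entries of $U$ lie in $B$, and by transposition so do those of $L$.

As $L$ and $U$ are unipotent, $D=L^{-1}XU^{-1}$ has its entries in $B$. Moreover every $s_j$-minor $M$ of $D$ is a $B$-linear combination of $s_j$-minors of $X$, so that $M/\Delta_{s_j}\in B$. Apply this to a minor obtained from $\Delta_{s_j}(D)$ by removing a row and a column of $A_j$ and inserting a row and a column of $A_{j'}$ (in type (A), by removing two indices of $A_j$ and inserting two indices of $A_{j'}$). Up to sign the quotient is an entry of $A_j^{-1}$ times an entry of $A_{j'}$, and all the nonzero products of this kind are obtained.
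\end{proof}

\begin{prop}\label{prop-chart}
For every $k\geq0$ one has $J_k\subset\delta^kB$.
\end{prop}

\begin{proof}
Let $f\in J_k$. Since $J_k$ is $G$-stable, we have $f(gX)=\sum_\alpha\varphi_\alpha(g)f_\alpha(X)$ with $\varphi_\alpha\in K[G]$ and $f_\alpha\in J_k$. By Lemma \ref{lem-chart}, $X$ is the transform of $D$ by an element of $G(B)$. Hence $f(X)$ is a $B$-linear combination of the $f_\alpha(D)$. In view of Theorem \ref{th-symbolic}, it remains to prove that
$$f(D)/\delta^k\in B$$
when $f$ is a product of minors whose shape $\mu$ satisfies $\gamma_i(\mu)\geq kd_i$ for all $i$. We may suppose that $f(D)\neq0$.

A nonzero $u$-minor of $D$ is, up to sign, a product of one minor of each block, the sum of the sizes being $u$. Thus $f(D)=\pm\prod_jf_j(A_j)$, where $f_j$ is a product of minors, of shape $\mu^j\in\N^{\rho_j}$ say. Let $\tilde\mu=(\mu^1,\dots,\mu^{h+1})\in\N^r$ be the concatenation of these shapes. A factor of $f$ of size $u$ contributes to $\tilde\mu$ a sequence of $0$'s and $1$'s which contains $u$ times the number $1$. At least $(u-i+1)_+$ of these $1$'s lie in positions $\geq i$. Hence $\gamma_i(\tilde\mu)\geq\gamma_i(\mu)$, and the sequence $\nu=\tilde\mu-k\lambda$ satisfies
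\begin{equation}\label{eq-tails}
\nu_i+\dots+\nu_r\geq0\qquad(1\leq i\leq r).
\end{equation}

On the $j$-th block of indices, $k\lambda$ has a constant value $\kappa_j$, where $\kappa_{h+1}=0$, and we have $\delta^k=\prod_{j\leq h}(\det A_j)^{\kappa_j}$. Put
$$P_j=\sum_{i=1}^{\rho_j}(\mu^j_i-\kappa_j)_+,\qquad N_j=\sum_{i=1}^{\rho_j}(\kappa_j-\mu^j_i)_+.$$
Then $N_{h+1}=0$, and $f_{h+1}$ is a form of degree $P_{h+1}$.

For $j\leq h$, list the factors of $f_j$ by decreasing sizes $u_1\geq u_2\geq\cdots$, adding $0$-minors if necessary, and divide each of the first $\kappa_j$ factors by $\det A_j$. By Jacobi's identity for complementary minors, which also holds for Pfaffians, the $a$-th factor becomes up to sign a $(\rho_j-u_a)$-minor of $A_j^{-1}$. Counting the boxes of a Young diagram by rows and by columns, we find
$$\sum_{a\leq\kappa_j}(\rho_j-u_a)=N_j,\qquad\sum_{a>\kappa_j}u_a=P_j.$$
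Therefore $f(D)/\delta^k$ is a linear combination of monomials, each of which consists of $P_j$ entries of $A_j$ and $N_j$ entries of $A_j^{-1}$, for every $j$.

Inside each block $\nu$ is decreasing, so its negative terms come last. Apply \eqref{eq-tails} starting at the first negative term of the $j$-th block, or just after this block if there is no such term. We obtain
$$\sum_{j'\geq j}N_{j'}\leq\sum_{j'>j}P_{j'}\qquad(1\leq j\leq h).$$
Taking successively $j=h,h-1,\dots,1$, we can thus match, in each monomial, every factor coming from $A_j^{-1}$ with a factor coming from some $A_{j'}$, $j'>j$, no factor being used twice. By Lemma \ref{lem-chart} the matched pairs and the remaining factors belong to $B$.
\end{proof}

\subsection{Primary decomposition}\hfill

We return to a matrix $X$ of any of the three types.

\begin{theorem}\label{th-powers}
In every characteristic there exists $k_0$ such that, for all $k\geq k_0$,
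$$I^k=\bigcap_{i\in\F}I_i^{(kd_i)},$$
and this primary decomposition is irredundant.
\end{theorem}

\begin{proof}
Suppose first that $X$ is of type (G) or (A). By Lemma \ref{lem-finite}, $Q=\bigoplus_kJ_k/I^k$ is a finitely generated graded module over $R[I'T]$. Proposition \ref{prop-chart} says that for $f\in J_k$ there exists $s$ with $\delta^sf\in I^{k+s}$. Hence $\delta T$ acts nilpotently on $Q$. As $I^k$ and $J_k$ are $G$-stable, the same is true of $\delta'T$ for every translate $\delta'$ of $\delta$. Finitely many such elements generate the $R$-algebra $R[I'T]$. So $Q$ vanishes in large degrees, that is $I^k=J_k$ for large $k$.

For type (S), specialize a generic $n\times n$ matrix to the symmetric one. This surjective homomorphism maps $I^k$ onto $I^k$. By Theorem \ref{th-symbolic}, applied in both types, it also maps $J_k$ onto $J_k$. Hence $I^k=J_k$ for large $k$ in this type too.

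The formula now follows from Lemma \ref{lem-F}. For the irredundancy, apply Lemma \ref{lem-irredundant} with $s=k$, $a_i=kd_i-1$, and $a_j=kd_j$ for $j\neq i$.
\end{proof}

As an intersection of symbolic powers of primes of $R$ is integrally closed, we obtain:

\begin{cor}
In every characteristic, the large powers of $I$ are integrally closed and the blowup of $\operatorname{Spec}R$ along $I$ is normal.
\end{cor}

\section{Frobenius roots}

\subsection{Definitions}\hfill

From now on $K$ has characteristic $p>0$, and $q=p^e$ with $e\geq1$. For an ideal $\gb$ of $R$, let $\gb^{[q]}$ be the ideal generated by the $q$-th powers of its elements. The {\it Frobenius root} $\ga^{[1/q]}$ of an ideal $\ga$ is the smallest ideal $\gb$ such that $\ga\subset\gb^{[q]}$ (see [B-M-S]).

Every $f\in R$ has a unique expression $f=\sum_\alpha f_\alpha^q\,x^\alpha$, where $x^\alpha$ runs over the monomials with all exponents $<q$. The ideal $\ga^{[1/q]}$ is generated by the $f_\alpha$, for $f\in\ga$. Let $\pi$ be the product of all the variables, and let $\Phi(f)$ be the coefficient $f_\alpha$ which corresponds to $x^\alpha=\pi^{q-1}$. The map $\Phi$ is additive and satisfies $\Phi(g^qf)=g\Phi(f)$. In particular it extends to every localization of $R$. Since $f_\alpha=\Phi(f\pi^{q-1}/x^\alpha)$, we have
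\begin{equation}\label{eq-trace}
\ga^{[1/q]}=\Phi(\ga).
\end{equation}

\subsection{A Frobenius splitting}\hfill

Products of minors such as the following one are a standard tool in this subject (see [H-V], [D-M-N]).

\begin{lemma}\label{lem-theta}
There is a product of minors $\Theta$ such that $v_i(\Theta)=c_i$ for all $i$, and $\Phi(\Theta^{q-1})=1$ for all $q$.
\end{lemma}

\begin{proof}
In types (G) and (S), group the variables $x_{ab}$ (with $a\leq b$ in type (S)) according to the value of $b-a$. Each group is the main diagonal of a square submatrix. Let $\Theta$ be the product of the determinants of these submatrices. Give $x_{ab}$ the weight $ab$. By the rearrangement inequality, the diagonal term is the only term of maximal weight in each of these determinants.

In type (A), group the variables $x_{ab}$, $a<b$, according to the value of $a+b$. Each group defines a matching of a set of indices by nested pairs. Let $\Theta$ be the product of the Pfaffians of these sets of indices. Give $x_{ab}$ the weight $-ab$. For $a<b<c<d$ we have $ad+bc<ac+bd<ab+cd$. Hence the nested matching is the only term of maximal weight in each Pfaffian.

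In all cases $\Theta$ has the same degree as $\pi$, and $\pm\pi$ is its only term of maximal weight. So $\pi^{q-1}$ has coefficient $1$ in $\Theta^{q-1}$. A monomial is killed by $\Phi$ unless all its exponents are congruent to $-1$ modulo $q$. In the degree of $\Theta^{q-1}$ the only such monomial is $\pi^{q-1}$, and thus $\Phi(\Theta^{q-1})=1$.

By \eqref{eq-order}, $v_i(\Theta)$ is the number of variables which remain when one deletes, in each group, the $i-1$ variables with the smallest $a$ (or the whole group if it has fewer elements). The remaining variables are given by $a,b\geq i$ in type (G), by $i\leq a\leq b$ in type (S), and by $i\leq a<b\leq n-i+1$ in type (A). There are $c_i$ of them.
\end{proof}

\subsection{The Frobenius roots of the powers of $I$}\hfill

\begin{prop}\label{prop-root}
Let $E\subset\{1,\dots,r\}$. For $i\in E$ let $b_i\in\N$ and $a_i=\lceil(b_i+c_i)/q\rceil-c_i$. Then
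$$\Big(\bigcap_{i\in E}I_i^{(b_i)}\Big)^{[1/q]}=\bigcap_{i\in E}I_i^{(a_i)}.$$
\end{prop}

\begin{proof}
Observe that $a_i$ is the least integer such that $qa_i+(q-1)c_i\geq b_i$.

Let $i\in E$ with $a_i>0$, and let $\mathfrak n$ be the maximal ideal of $R_{I_i}$. It is generated by $c_i$ elements. A monomial of degree $b_i$ in these generators is the product of the $q$-th power of a monomial by a monomial of degree at most $(q-1)c_i$. Hence $\mathfrak n^{b_i}\subset(\mathfrak n^{a_i})^{[q]}$, and $\Phi(\mathfrak n^{b_i})\subset\mathfrak n^{a_i}$. It follows that $\Phi(I_i^{(b_i)})\subset I_i^{(a_i)}$. By \eqref{eq-trace} the left hand side is contained in the right hand side.

Conversely let $f$ belong to the right hand side. By Lemma \ref{lem-theta} we have $v_i(f^q\Theta^{q-1})\geq qa_i+(q-1)c_i\geq b_i$ for all $i\in E$, and $\Phi(f^q\Theta^{q-1})=f$.
\end{proof}

Let us put
\begin{equation}\label{eq-a}
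a_i(k,q)=\Big\lceil\frac{kd_i+c_i}{q}\Big\rceil-c_i.
\end{equation}

\begin{theorem}\label{th-root}
There exists $q_0$ such that for all $q\geq q_0$ and all $k\geq0$,
$$(I^k)^{[1/q]}=\bigcap_{i\in\F}I_i^{(a_i(k,q))}.$$
\end{theorem}

\begin{proof}
For $k\geq k_0$ and any $q$, this follows from Theorem \ref{th-powers} and Proposition \ref{prop-root}. Choose $q_0$ such that $k_0d_i\leq(q_0-1)c_i$ for all $i$. If $q\geq q_0$ and $k\leq k_0$, then all the $a_i(k,q)$ are $\leq0$ and the right hand side is $R$. The left hand side contains $(I^{k_0})^{[1/q]}$, which equals $R$ by the first case.
\end{proof}

\begin{cor}\label{cor-nu}
Let $\gm=I_1$ be the ideal of the origin. For $q\geq q_0$,
$$\max\{k\mid I^k\not\subset\gm^{[q]}\}=\min_{i\in\F}\Big\lfloor\frac{(q-1)c_i}{d_i}\Big\rfloor.$$
\end{cor}

\begin{proof}
The condition $I^k\not\subset\gm^{[q]}$ means that $(I^k)^{[1/q]}\not\subset\gm$. This happens exactly when $a_i(k,q)\leq0$ for all $i\in\F$.
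\end{proof}

Dividing by $q$ and passing to the limit, one recovers the value $\min_{i\in\F}c_i/d_i$ of the $F$-pure threshold ([M-S-V], [H-V]).

\section{The Bernstein--Sato roots}

\subsection{The $\nu$-invariants}\hfill

The $\nu$-invariants of level $q$ of an ideal $\ga$ are the elements of the set
$$\nu_\ga(q)=\{k\in\N\mid(\ga^k)^{[1/q]}\neq(\ga^{k+1})^{[1/q]}\}.$$
We take as a definition the characterization of the roots given in [Q-1], Proposition 6.13 (see also [J-N-Q]).

\begin{definition}
A $p$-adic integer $\alpha$ is a Bernstein--Sato root of $\ga$ if it is the $p$-adic limit of a sequence $(k_e)$ such that $k_e\in\nu_\ga(p^e)$ for all large $e$.
\end{definition}

\begin{prop}\label{prop-jumps}
There exists a constant $s_0$ such that the following holds for all $q\geq q_0$ and $k\geq0$.

\noindent {\rm 1)} If $k\in\nu_I(q)$, there exist $i\in\F$ and $j\in\{0,\dots,d_i-1\}$ such that
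\begin{equation}\label{eq-congruence}
kd_i+c_i+j\equiv0\pmod q.
\end{equation}

\noindent {\rm 2)} Conversely, if \eqref{eq-congruence} holds for such a pair $(i,j)$ and if $k\geq s_0q$, then $k\in\nu_I(q)$.
\end{prop}

\begin{proof}
By \eqref{eq-a}, we have $a_i(k+1,q)>a_i(k,q)$ if and only if one of the $d_i$ consecutive integers beginning with $kd_i+c_i$ is a multiple of $q$. So 1) follows from Theorem \ref{th-root}.

For all $i$, $k$ and $q$ we have $|a_i(k,q)-(k/q)d_i|\leq c_1$. Let $s_0$ be given by Lemma \ref{lem-irredundant} for $C=c_1$, and apply this Lemma with $s=k/q$. Under the hypothesis of 2), we find that $(I^k)^{[1/q]}$ is not contained in $I_i^{(a_i(k,q)+1)}$. But $(I^{k+1})^{[1/q]}$ is contained in this ideal, because $a_i(k+1,q)>a_i(k,q)$.
\end{proof}

\subsection{The main theorem}\hfill

\begin{theorem}\label{th-main}
Let $X$ be a generic, symmetric or alternating matrix over $K$, of any characteristic $p>0$, and let $I=I_{t_1}\cdots I_{t_l}$. Let $c_i$ be as in Table 1, let $d_i=\sum_a(t_a-i+1)_+$, and let $\F$ be as in Definition \ref{def-F}. Then
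$$\BSR(I)=\Z_{(p)}\cap\Big\{-\frac{c_i+j}{d_i}\ \Big|\ i\in\F,\ 0\leq j<d_i\Big\}.$$
\end{theorem}

\begin{proof}
Let $\alpha=\lim k_e$ be a root. By Proposition \ref{prop-jumps}, 1), there is a pair $(i,j)$ such that $p^e$ divides $k_ed_i+c_i+j$ for infinitely many $e$. Passing to the limit in $\Z_p$, we get $\alpha d_i+c_i+j=0$. Thus $\alpha$ has the stated form, and it belongs to $\mathbb Q\cap\Z_p=\Z_{(p)}$.

Conversely suppose that $\alpha=-(c_i+j)/d_i$ belongs to $\Z_{(p)}$. For each $e$ choose an integer $k_e\geq s_0p^e$ which is congruent to $\alpha$ modulo $p^e$. Then $k_ed_i+c_i+j=d_i(k_e-\alpha)$ is divisible by $p^e$. By Proposition \ref{prop-jumps}, 2), we have $k_e\in\nu_I(p^e)$ as soon as $p^e\geq q_0$. As $k_e$ tends to $\alpha$, this number is a root.
\end{proof}

\begin{cor}
If $t<r$, the Bernstein--Sato roots of $I_t$ are the elements of $\Z_{(p)}$ of the form
$$-\frac{c_i+j}{t-i+1},\qquad1\leq i\leq t,\quad0\leq j\leq t-i.$$
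The ideal $I_r$ has the single root $-c_r$.
\end{cor}

\begin{rem}\hfill

1) The roots depend on $p$ only through the removal of the numbers which are not $p$-integral. This is so even in the small characteristics in which \eqref{eq-DEP} fails. For example, the $2$-minors of a generic $5\times5$ matrix have the roots $-25/2$, $-13$, $-16$ if $p$ is odd, and the roots $-13$, $-16$ if $p=2$.

2) If the $F$-pure threshold of $I$ belongs to $\Z_{(p)}$, then its opposite is the largest root. This follows from Corollary \ref{cor-nu} and Theorem \ref{th-main}.

3) For the maximal minors of a generic matrix, only the largest of the $m$ complex roots found in [L-R-W-W] is a root in characteristic $p$.
\end{rem}

\end{document}
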